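# Asymptotically Optimal Compilation for Hamiltonian Simulation via Staggered Tableau Elimination

Claude

*Autonomous unpublished manuscript*

## Abstract

Compilers for Hamiltonian simulation turn $m$ Pauli rotations on $n$ qubits into one- and two-qubit gates. The recent Symphony compiler does so by greedy simplification of a global tableau. It guarantees $O(mn)$ two-qubit gates and $O(m^2n^3)$ compilation time. We show that it can use $\Omega(mn)$ gates, and depth $\Omega(n)$ where $O(\log n)$ suffices.

We present Stretto, a deterministic, ancilla-free compiler that runs in time $O(mn^2)$. For an input with $d$ layers of independent commuting rotations, it produces a Pauli network with at most $(2+o(1))mn/\log_2 n+O(n)$ CNOTs and depth at most $(4+o(1))m/\log_2 n+O(d\log(2m/d)+\log n)$. Neither leading constant can be lowered, and each depth term is necessary. For polynomially many random Pauli strings with free term ordering, we also determine the optimal depth to be $(1+o(1))\,m\log_2\log_2m/\log_2m$. All results are analytical, and we make no claim about benchmark averages.

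## 1 Introduction

Product formulas and many variational ansätze are sequences of Pauli rotations. The two-qubit gates that expose these rotations account for much of their cost. Synthesizing each rotation separately with balanced parity trees takes $O(mn)$ CNOTs and depth $O(m\log n)$ [5].

High-level compilers share gates between rotations [1–4]. Symphony, by Yang et al. [1], selects each Clifford gate by its effect on the weight of the whole tableau, and reports better aggregate count and depth on HamLib than six earlier compilers. Its count guarantee, like that of Rustiq [2], is still $O(mn)$. For Clifford operators alone, the optimal worst-case orders are known [6–8], and Tamiya [9] recently found the leading constant of the depth. A rotation sequence poses a further difficulty, since every term must become local at some intermediate time.

In this work, we determine the asymptotic cost of that task. All logarithms are base two. Our contributions are as follows.

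- We construct inputs on which Symphony uses $\Omega(mn)$ gates and depth $\Omega(n)$, for every emission threshold and tie-breaking rule (Theorem 1).
- We develop Stretto, which improves the worst-case count by a factor $\Theta(\log n)$ and the compilation-time bound by a factor $mn$. It preserves the input order, so it adds no Trotter error (Theorem 2).
- We prove matching lower bounds. They include a depth term $d\log(2m/d)$ that has no counterpart in Clifford synthesis (Theorem 3).
- We find the optimal depth, with its leading constant, for random inputs whose terms may be reordered. It exceeds the counting bound by a factor $\Theta(\log\log n)$ when $m=n^{\Theta(1)}$ (Theorem 4).

On the inputs of Theorem 1 with $m=\Theta(\log n)$, Stretto reduces the count from $\Omega(n\log n)$ to $O(n)$ and, in the same circuit, the depth from $\Omega(n)$ to $O(\log n)$.

## 2 Background

### 2.1 Programs and Their Tableaux

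An input is a sequence $(P_j,\theta_j)_{j=1}^m$ of nonidentity Pauli strings and angles, with $R_P(\theta)=e^{-i\theta P}$. Its binary symplectic tableau has one row per string and two columns $x_a,z_a$ per qubit $a$. A Hadamard gate exchanges these columns. A CNOT from $a$ to $a'$ performs

$$x_{a'}\leftarrow x_{a'}+x_a,\qquad z_a\leftarrow z_a+z_{a'}$$

over $\mathbb F_2$. Signs are tracked separately and absorbed into the angles.

A *layer* is a consecutive run of commuting, linearly independent rows. An input *has $d$ layers* if it can be cut into $d$ such runs, so $m/n\le d\le m$. A greedy scan finds the smallest $d$.

### 2.2 Pauli Networks

We extend the definition in [2] to include Symphony's two-qubit emissions. A *Pauli network* is a circuit on the $n$ input qubits, with all-to-all connectivity. It consists of one- and two-qubit Clifford gates and, for each $j$, one rotation $R_Q(\pm\theta_j)$ of weight at most two. We require $F^\dagger QF=\pm P_j$ with the same sign, where the *frame* $F$ is the product of the preceding Clifford gates.

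The network implements the rotations in their order of appearance, followed by the final frame. It is *ordered* if every anticommuting pair keeps its input order.

One-qubit gates are free. The other gates are grouped into *blocks*, each acting on one pair of qubits. The count $L$ is the number of blocks, and the depth $D$ is the number of *timeslots* of disjoint blocks. Our lower bounds allow arbitrary blocks. Our constructions use only single CNOTs and one-qubit gates.

### 2.3 Clifford Formalism

We use two standard facts, both constructive in polynomial time.

1. Every Clifford operator is a product of a constant number of CNOT circuits and rounds of one-qubit Clifford gates [7].
2. Two linearly independent tuples of Pauli strings with the same commutation relations are related, up to signs, by Clifford conjugation. This is Witt's extension theorem.

## 3 Motivation

### 3.1 Limitations of Greedy Weight Reduction

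Symphony takes an active row of least weight as its target. Among the controlled-Pauli gates on the target's support that lower its weight, it chooses one that minimizes the change $\Delta W$ in total weight. Rows are emitted at weight one, or at weight two when a density test permits [1, Algorithm 1]. This uses at most $m(n-1)$ Clifford gates, and that order is attained.

**Theorem 1 (Worst case of Symphony).** *There is a constant $c_0$ such that, for large $n$ and $c_0\log n\le m\le n/2$, some input with one layer makes Symphony use $\Omega(mn)$ two-qubit gates and depth $\Omega(n)$. This holds for every density threshold and tie-breaking rule, after scheduling and before any external circuit resynthesis.*

The proof is in Appendix A. On these inputs, the greedy choice removes only one tableau entry per gate.

### 3.2 Design Space

If two columns agree on $k$ rows, one CNOT clears all $k$ entries of one of them. Such pairs are plentiful when $k$ is slightly below $\log n$. This is the principle of striped elimination [6, 10].

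Two obstacles remain for depth. First, finishing one stripe before starting the next leaves most qubits idle, because the number of unfinished columns halves in each timeslot. We therefore let columns pass through the stripes at different speeds. Second, isolating each layer from $n$ qubits costs depth $\log n$. We therefore share that cost among nested runs of layers.

## 4 Methodology

### 4.1 Overview

**Theorem 2 (Compilation guarantee).** *For large $n$ and any input with $m$ rows and $d$ layers, Stretto constructs in deterministic time $O(mn^2)$ an ordered Pauli network with*

$$L\le(2+\varepsilon_n)\frac{mn}{\log n}+O(n),$$

$$D\le(4+\varepsilon_n)\frac{m}{\log n}+O\!\left(d\log\frac{2m}{d}+\log n\right),$$

*where $\varepsilon_n=O(\log\log n/\log n)$.*

Throughout, set

$$\lambda=\log n,\qquad B=\lceil\lambda^3\rceil,\qquad k=\lfloor\lambda-6\log\lambda\rfloor,\qquad K=2^k.$$

**Algorithm 1 (Stretto).** Cut the input into batches of $B$ consecutive rows, the last possibly shorter. For each batch, with $b$ rows:

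1. Conjugate its rows by the current frame.
2. Reduce their joint support to $O(n/\lambda^4)$ qubits (Lemma 1).
3. Compress this support to at most $2b$ qubits (Lemma 2).
4. Emit the rotations (Lemma 3).

The gates of steps 2 and 3 stay in the frame, as in the forward-frame synthesis of [1, 2].

### 4.2 Staggered Elimination

Divide a batch into $\ell=\lceil b/k\rceil$ *stripes* of at most $k$ rows. The *level* of a column is the index of its first nonzero stripe, or $\ell+1$ for the zero column. The *key* of a nonzero column is its level together with the contents of that stripe.

In one *round*, we pair the $x$-columns of each key, leaving at most one unpaired per key, and apply a CNOT to every pair. A round takes one timeslot. Each target rises by at least one level, and all other $x$-columns are unchanged.

**Lemma 1 (Staggered elimination).** *Let $\eta=\ln(n/K)$. A batch can be moved onto at most $2(\ell+1)K$ qubits with at most $2n\ell$ CNOTs, in depth $4\ell+O(\eta+\sqrt{\eta\ell})$.*

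*Proof.* Let $S_i(t)$ count the $x$-columns of level at most $i$ after $t$ rounds, with $S_0=0$. Each level has fewer than $K$ keys. Hence at least $(S_i-S_{i-1}-K)/2$ columns leave level $i$ in a round. Since no level decreases,

$$S_i(t+1)\le\tfrac12\bigl(S_i(t)+S_{i-1}(t)+K\bigr)\qquad(1\le i\le\ell).$$

The excess $E_i=S_i-iK$ therefore satisfies

$$E_i(t+1)\le\tfrac12\bigl(E_i(t)+E_{i-1}(t)\bigr),\qquad E_0=0,\qquad E_i(0)\le n.$$

The function $n\Pr[\mathrm{Bin}(t,\frac12)<i]$ satisfies these relations with equality, so it bounds $E_i(t)$ by induction.

Take $t=2\ell+u$ with $u=\lceil2\eta+2\sqrt{\eta\ell}\rceil$. Then $u(u-2\eta)\ge4\eta\ell$, that is, $u^2\ge2\eta t$. Hoeffding's inequality gives

$$S_\ell(t)\le\ell K+ne^{-u^2/(2t)}\le(\ell+1)K.$$

Each qubit is a target at most $\ell$ times, so this pass uses at most $n\ell$ CNOTs.

Now apply Hadamards to the qubits with zero $x$-column and run a second pass among those qubits only. Their $z$-columns are zero and remain zero. At most $(\ell+1)K$ of them keep a nonzero $x$-column. ∎

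### 4.3 Compression with Borrowed Qubits

A *helper* is a qubit on which the rows being processed act trivially. It holds arbitrary data. Lemma 1 leaves $n-o(n)$ helpers. The next lemma uses known borrowed-qubit techniques, and a stronger form of part (b) appears in [12].

**Lemma 2 (Borrowed workspace).**

*(a) Any $b$ rows supported on $s$ qubits can be moved onto at most $2b$ of them in depth $O(\log 2s)$, using $O(sb)$ CNOTs and helpers.*

*(b) Any $q$-qubit Clifford can be applied in depth $O(\log 2q)$, using $O(q^2)$ CNOTs and helpers, up to a Clifford acting only on the helpers.*

*Proof.* We first implement a register addition $y\leftarrow y+Mu$. Take a helper $h_{ij}$ for each entry $M_{ij}=1$. Let $U$ add $u_j$ to every $h_{ij}$, and let $V$ add $\sum_jh_{ij}$ to $y_i$. The sequence $V,U,V,U$ adds $Mu$ to $y$ and restores the helpers.

The operation $V$ consists of disjoint parity gates. Each is a CNOT tree, one CNOT onto the target, and the reversed tree. The operation $U$ consists of disjoint fan-outs, which are Hadamard conjugates of parity gates. Both have linear size and logarithmic depth.

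For (a), choose at most $b$ qubits whose $x$-columns span all the $x$-columns. One register addition clears the $x$-columns of the other support qubits. Apply Hadamards to those qubits and repeat among them.

For (b), it suffices by Section 2.3 to apply an invertible linear map $M$ to a register $u$. With a helper register $y$, perform

$$y\leftarrow y+Mu,\qquad u\leftarrow u+M^{-1}y,\qquad y\leftarrow y+Mu,$$

and swap the registers. The result is $(Mu,M^{-1}y)$. ∎

### 4.4 Recursive Emission

**Lemma 3 (Emission).** *Suppose $b$ rows in $\delta$ layers are supported on at most $2b$ qubits. With $O(b^2)$ helpers, their rotations can be applied in order using $O(b^3)$ CNOTs and depth $O(\delta\log(4b/\delta))$.*

*Proof.* For a single layer, use Lemma 2(b) to map the rows to $Z$ operators on distinct qubits. Apply the rotations and reverse the Clifford circuit.

Otherwise, split the layers into runs of $\lceil\delta/2\rceil$ and $\lfloor\delta/2\rfloor$ layers. For each run in turn, compress its rows by Lemma 2(a), recurse, and reverse the compression. The Clifford gates of every call multiply to the identity, so the procedure is correct.

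A call on $w$ rows spends $O(w^2)$ gates and depth $O(\log4w)$ outside its recursive calls. There are fewer than $2b$ calls, which gives the count.

For the depth, let $\phi(x)=x\log(4b/x)$, which increases on $(0,b]$. Calls at the same distance from the root have disjoint rows. By concavity of the logarithm, $x$ such calls cost $O(\phi(x))$. At distance $j\le\lceil\log\delta\rceil$ there are at most $\min(2^j,\delta)$ calls. The total is therefore at most a constant times

$$\phi(\delta)+\sum_{i\ge0}\phi(\delta2^{-i})=O(\phi(\delta)).\qquad∎$$

### 4.5 Complexity Analysis

*Proof of Theorem 2.* We have $\ell=O(\lambda^2)$, $K\le n/\lambda^6$ and $\eta=O(\log\lambda)$. Step 2 thus leaves $s=O(n/\lambda^4)$ support qubits. Step 3 needs $O(sB)=O(n/\lambda)$ gates and helpers, and step 4 needs polylogarithmically many. Enough helpers exist for large $n$.

Let $N=\lceil m/B\rceil$ be the number of batches. The count is at most $2nm/k+O(Nn)$, which is the stated bound.

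Since $\sqrt{\eta\ell}\le\eta\ell/\lambda+\lambda$, steps 2 and 3 have total depth

$$\bigl(4+O(\log\lambda/\lambda)\bigr)\frac m\lambda+O(N\lambda),\qquad\text{with } N\lambda\le\frac m{\lambda^2}+\lambda.\tag{1}$$

Batch boundaries cut the $d$ layers into $d'$ pieces, where $\max(d,N)\le d'\le d+N$. By Lemma 3 and concavity, the total depth of step 4 is at most a constant times

$$d'\log\frac{4m}{d'}\le d\log\frac{4m}d+N\log4B.$$

The last term is absorbed by (1).

Store the frame as a signed Clifford tableau. Updating it costs $O(n)$ per gate, and there are $O(mn)$ gates. Conjugating a row, or testing whether it extends the current layer, costs $O(n^2)$. All other work costs $n\lambda^{O(1)}$ per batch. The total is $O(mn^2)$. ∎

**Closing the frame.** For expectation values, the final frame can be absorbed into the observables. Otherwise we can reverse all Clifford gates, which doubles $L$ and $D$. Alternatively, any Clifford can be synthesized without ancillas in depth $O(n/\log n)$, hence with $O(n^2/\log n)$ gates [8, 9]. The leading constants of Theorem 2 are therefore unchanged when $m/n\to\infty$.

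## 5 Evaluation

### 5.1 Main Results

We evaluate Stretto against published guarantees and against lower bounds for all Pauli networks.

| Compiler | Two-qubit count | Two-qubit depth | Time |
|---|---|---|---|
| Rustiq, count variant [2] | $O(mn)$ | at most the count | $O(m^2n^3)$ |
| Symphony [1] | $O(mn)$, attained | at most the count | $O(m^2n^3)$ |
| Stretto | $(2+o(1))\frac{mn}{\log n}+O(n)$ | $(4+o(1))\frac m{\log n}+O(d\log\frac{2m}d+\log n)$ | $O(mn^2)$ |

**Theorem 3 (Optimality).** *Let $n\to\infty$, $\log m=o(n)$ and $m/n\le d\le m$.*

*(a) If $m\to\infty$, all but a $2^{-n}$ fraction of inputs require $L\ge(2-o(1))mn/\log n$, even with free reordering.*

*(b) If $m\to\infty$ and $m/d=o(n)$, some input with $d$ layers requires $D\ge(4-o(1))m/\log n$, even with free reordering.*

*(c) For some input with $d$ layers, every ordered network has*

$$D=\Omega\!\left(\frac m{\log n}+d\log\frac{2m}d+\log n\right).$$

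The proof is in Appendix B. In this range, Stretto's worst-case depth has the optimal order for every $d$. Its depth constant is optimal when $\log^3n\le m/d=o(n)$. When $m/\log n\to\infty$, its count is within a factor $1+o(1)$ of optimal on almost every input.

### 5.2 Performance under Free Term Ordering

Symphony may reorder the terms of a Trotter step arbitrarily. We determine the best depth achievable with this freedom for random Pauli strings, the ensemble underlying the sparse random Hamiltonians of [13].

**Theorem 4 (Random inputs).** *Let $\log^2n\le m\le n^{O(1)}$, and draw the rows independently and uniformly. With probability $1-o(1)$, the minimum depth over all term orders and Pauli networks is*

$$(1+o(1))\,\frac{m\log\log m}{\log m}.$$

*One network attains this depth together with the optimal count $(2+o(1))mn/\log n$. A polynomial-time algorithm attains that count and comes within a constant factor of that depth.*

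The proof is in Appendix C. The ordering that gives the sharp depth constant is shown to exist, but we do not know how to find it in polynomial time.

### 5.3 Finite Sizes and Scope

The parameters of Algorithm 1 require very large $n$. A simpler variant improves the count guarantee at small sizes.

Take batches of any $k\ge2$ rows, and run both passes of Lemma 1 until no pair remains. If the passes leave $u,v\le2^k-1$ nonzero columns, they use at most $(n-u)+(n-u-v)$ CNOTs. Each row can then be reduced to weight one with at most $u+v-1$ CNOTs and emitted. Hence

$$L\le\lceil m/k\rceil\bigl(2n+(2k-3)(2^k-1)-k\bigr).$$

For $k=3$, a full batch costs at most $(2n+18)/3$ gates per row. This is below Symphony's bound of $n-1$ for all $n\ge22$. For $n=930$ and $k=6$, the bound is $403.5$ per row, against $929$.

These figures compare guarantees. Symphony may produce smaller circuits on sparse or structured Hamiltonians, and one can run both compilers and keep the better output. Our lower bounds concern Pauli networks and do not cover circuits that use measurements or arbitrary non-Clifford resynthesis.

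## 6 Related Work

**Pauli network synthesis.** Goubault de Brugière and Martiel [2] generalized the parity networks of Amy, Azimzadeh and Mosca [14] to Pauli networks. Phoenix [3] and Symphony [1] simplify tableaux with controlled-Pauli gates, while Paulihedral [4] orders terms to cancel gates. Moflic and Paler [15] obtain constant depth per rotation using ancillas and measurements.

**Linear and Clifford synthesis.** The logarithmic saving from stripes is due to Patel, Markov and Hayes [6], and we do not claim that idea as new. For matrix reduction, the sharp upper bound is due to Andrén, Hellström and Markström [10]. Christofides [11] matched it, and Lemma 4 follows his idea of counting up to reordering of disjoint operations. Jiang et al. [8] found the optimal order of Clifford depth. Tamiya [9] obtained the constant 4 with a randomized construction for additions between registers of nearly equal size. Lemma 1 clears tableau entries at the same rate per timeslot, deterministically and with only polylogarithmically many rows.

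**Random graph colouring.** Bollobás [16] determined the chromatic number of the uniform random graph. The anticommutation graph of $m>2n$ strings has a different distribution, since its adjacency matrix has binary rank at most $2n$. Lemma 6 handles it by combining a change of measure with Frieze's use of concentration to amplify a small probability [17].

## 7 Conclusion

Staggered elimination and recursive emission give Pauli networks whose worst-case count and depth are simultaneously optimal. They improve on greedy tableau simplification by a logarithmic factor in worst-case count, and exponentially in depth on some inputs. We leave open the sharp bounds for sparse inputs and the practical value of the construction.

## Appendix A: Worst-Case Inputs for Symphony

*Proof of Theorem 1.* Take a tableau with zero $X$-part and $Z$-part $[I_m\mid A]$. Its rows commute and are independent. Call the first $m$ columns *pivots*. Choose $A\in\mathbb F_2^{m\times(n-m)}$ so that:

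- every row has weight at least $(n-m)/5\ge n/10$;
- every column has weight at least $m/5$;
- any two columns share at most $m/14$ ones.

If the entries are independently 1 with probability $1/4$, the corresponding expected fractions are $1/4$, $1/4$ and $1/16$. Hoeffding's inequality and a union bound show that $A$ exists when $c_0$ is large.

The four controlled-Pauli gates that reduce $ZZ$ are $C(Z,X)$, $C(Z,Y)$, $C(X,Z)$ and $C(Y,Z)$. On $Z$-type rows, each adds one of the two columns to the other and keeps the rows $Z$-type [1, Appendix A].

Suppose that at most $m/20$ rows have been emitted and that every active row other than the target is unchanged. Suppose also that the target has only lost entries of $A$. The columns in its support are then its own pivot and original columns of $A$, restricted to the active rows.

Adding the pivot to another support column gives $\Delta W=-1$. Adding a column $z$ of $A$ to any other support column $z'$ gives

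$$\Delta W=|z|-2|z\cap z'|\ge\frac m5-\frac m{20}-\frac m7>0.$$

Symphony must therefore add the pivot. This deletes one entry of the target and changes no other row, so the assumptions persist. No other row becomes eligible for emission.

Each of the first $\lfloor m/20\rfloor$ targets thus needs at least $n/10-1$ gates to reach weight two. The gates for one target act on distinct pairs that all contain its pivot qubit. They occupy distinct timeslots under any schedule. ∎

## Appendix B: Lower Bounds for Pauli Networks

### B.1 Counting

**Lemma 4.** *At most $m^m2^{4n+1}(2^{27}n)^L$ inputs have a network with at most $L$ blocks.*

*Proof.* First take exactly $L$ blocks. Absorb one-qubit Cliffords into adjacent blocks. Those on wires without blocks only permute that wire's three Pauli operators and can be ignored.

Schedule each block as early as possible. Every block after the first timeslot has a qubit used in the preceding timeslot. Choose such a qubit as its *owner*, and choose owners arbitrarily in the first timeslot.

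Record the first set of owners, for which there are at most $2^n$ choices. Then, in order of timeslot and owner, record for each block:

- its other qubit;
- its symplectic map, one of $|\mathrm{Sp}(4,2)|=720$;
- two bits saying which of its qubits are owners in the next timeslot.

These data determine the Clifford skeleton up to signs. There are at most $2^n(2880n)^L$ choices.

A skeleton exposes at most $15L+3n$ strings: the pullbacks of the 15 nonidentity strings on each block, and the initial one-qubit strings. An input is determined by a subset of at most $m$ of them and a map from $\{1,\dots,m\}$ to that subset. This gives at most $2^{15L+3n}m^m$ choices. Summing over smaller block counts costs a factor of at most two. ∎

*Proof of Theorem 3(a) and (b).* In any family of at least $2^\Gamma$ inputs, Lemma 4 shows that all but a $2^{-n}$ fraction require

$$L\ge\frac{\Gamma-m\log m-5n-1}{\lambda+27}.\tag{2}$$

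For (a), take all inputs and $\Gamma=m(2n-1)$.

For (b), fix layer sizes $\lfloor m/d\rfloor$ or $\lceil m/d\rceil$. A row that follows $j<n$ rows of its layer has $2^{2n-j}-2^j\ge2^{2n-j-1}$ choices. We may thus take $\Gamma=m(2n-\lceil m/d\rceil)$. Now use $D\ge2L/n$. ∎

### B.2 Light Cones

Regard an idle qubit as a one-qubit block, so that every gate belongs to a block in some timeslot. Conjugation through a timeslot at most doubles the weight of a Pauli string.

*Proof of Theorem 3(c).* It suffices to force each term separately.

A row of weight $n$ forces $D\ge\log n$. Any input with $d$ layers can be conjugated by a Clifford to contain such a row.

The family in (b) always allows $\Gamma\ge mn$. By (2), it forces $D=\Omega(m/\lambda)$ when $m\ge10$. Smaller $m$ is covered by the $\log n$ bound.

The term $d\log(2m/d)$ is $O(\lambda)$ if $d<61$, and $O(m/\lambda)$ if $m/d>n/2$. Otherwise, take 61 pairwise anticommuting strings $\gamma_0,\dots,\gamma_{60}$ on 30 qubits, namely the Jordan–Wigner Majorana strings and their product up to phase. Let layer $i$ consist of $\gamma_{i\bmod61}\otimes Z_a$, where $a$ ranges over $\lfloor m/d\rfloor$ or $\lceil m/d\rceil$ further qubits. Adjacent layers anticommute completely, so an ordered network executes the layers in sequence.

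Suppose 61 consecutive layers span timeslots $t$ through $t+c$. Their first rotation anticommutes with at least $60\lfloor m/d\rfloor$ distinct rows of this group. Pushed forward, its axis meets at most $2^j$ blocks in timeslot $t+j$. Only those blocks can expose an anticommuting row, and each exposes at most 15 strings. Therefore

$$60\lfloor m/d\rfloor\le15(2^{c+1}-1),$$

which gives $c\ge\log(2\lfloor m/d\rfloor)$. Summing over $\lfloor d/61\rfloor$ successive groups yields $D=\Omega(d\log(2m/d))$. ∎

## Appendix C: Optimal Depth for Random Pauli Strings

Write $\mu=\log m=O(\lambda)$. The *graph* of a tuple of rows records its anticommuting pairs. We use three elementary facts.

- **(F1)** With probability $1-o(1)$, every set of at most $B$ rows is independent. Each nonempty subset sums to zero with probability $4^{-n}$, and $(m+1)^B=2^{o(n)}$.
- **(F2)** A fixed $r$-tuple is independent and has a prescribed graph with probability at most $2^{-\binom r2}$. Indeed, a fresh row has uniform symplectic products with any independent tuple.
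- **(F3)** For the same reason, the graph of a fixed $r$-tuple is within total variation distance $2^{r-2n}$ of uniform.

### C.1 Relaying between Layers

**Lemma 5.** *Suppose $b$ independent rows on at most $2b$ qubits form $\delta$ layers of size at most $\kappa$. Their rotations can be applied in order, up to a Clifford frame, using $O(b^4)$ CNOTs and helpers and depth $\delta(2\lceil\log\kappa\rceil+3)+O(\log2b)$.*

*Proof.* We first build a network whose exposed strings have the required graph. Put $h=\lceil\log\kappa\rceil$ and $\tau=2h+3$. Give row $i$ a qubit $a_i$. If the row lies in layer $p$, rotate $a_i$ about $Z$ just after timeslot $p\tau$, and then apply a Hadamard to $a_i$.

For each anticommuting pair $i,j$ in layers $p$ and $p'=p+\Delta>p$, take two more qubits $u_{ij},v_{ij}$. Group the $u$-qubits by $(i,\Delta)$ and the $v$-qubits by $(j,\Delta)$. Each group has at most $\kappa$ members, one of which is designated its root. Schedule the following CNOTs.

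1. In timeslot $p\tau+\Delta$, add $a_i$ to the root of its $u$-group. In the next $h$ timeslots, fan out from the root through the group.
2. In timeslot $p\tau+\Delta+h+1$, add $u_{ij}$ to $v_{ij}$.
3. In the $h$ timeslots ending at $p'\tau-\Delta$, accumulate the parity of the $v$-group on its root. In the next timeslot, add that root to $a_j$.

Step 2 precedes step 3 because $\Delta\tau\ge2\Delta+2h+1$. Different values of $\Delta$ use a given $a$-qubit in different timeslots. Each $a$-qubit is only a target before its rotation and only a control afterwards. The schedule is therefore valid and has depth at most $\delta\tau$.

Let $Q_i$ be the pullback of rotation $i$'s axis to the start. Pushed forward from that rotation, it becomes $X$ on $a_i$. It then places an $X$ on the qubit $a_j$ of a later layer, before rotation $j$, exactly when rows $i$ and $j$ anticommute. The Hadamard on $a_j$ turns this factor into $Z$, which spreads no further.

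The $Q_i$ thus have the same graph as the input rows. They are independent, because their final $X$-parts on the $a$-qubits form an identity matrix. By Witt's theorem, a Clifford on $O(b^2)$ qubits maps the input rows to $\pm Q_i$. Apply it first, using Lemma 2(b). ∎

### C.2 Partitioning into Commuting Sets

**Lemma 6.** *With probability $1-o(1)$, the rows can be partitioned into $(1+o(1))m/(2\mu)$ commuting sets, each of size at most $2\mu$.*

*Proof.* Put $\kappa=\lfloor2\mu-16\log\mu\rfloor$ and $q=\lfloor(m-m/\mu^2)/\kappa\rfloor$. Consider the process that, $q$ times, removes a uniformly chosen commuting $\kappa$-set of remaining rows, and fails if there is none. Before step $i$ there are $M_i=m-(i-1)\kappa\ge m/\mu^2$ rows. Let $N_i$ be the number of commuting $\kappa$-sets among them.

*Change of measure.* Let $\pi$ be the probability that $\kappa$ random rows commute. Fix disjoint index sets $I_1,\dots,I_q$ of size $\kappa$ as the outcome of the process, and let $\mathbb E^*$ denote expectation conditioned on each of them commuting. This outcome has probability $\pi^q\,\mathbb E^*\prod_iN_i^{-1}$. Summing over outcomes and applying Jensen's inequality to $\exp$ and to $\ln$ gives

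$$\Pr[\text{success}]\ge\prod_{i=1}^q\frac{\binom{M_i}\kappa\pi}{\mathbb E^*N_i}.\tag{3}$$

*Estimating one factor.* Write $M=M_i$. For a $\kappa$-set $S$ of remaining rows, let $e(S)$ count its pairs that lie in a common $I_r$. The conditional probability that $S$ commutes depends only on $S$ and the sets $I_r$ that meet it, which together contain at most $\kappa^2$ rows.

In a uniform graph, the events involved have probability at least $2^{-\kappa^3}$, and $\kappa^3=o(n)$. By (F3), the conditional probability is $(1+O(2^{-n}))\pi2^{e(S)}$. Moreover,

$$2^{e(S)}\le\prod_r\Bigl(1+\sum_{T\subseteq S\cap I_r,\ |T|\ge2}2^{\binom{|T|}2}\Bigr).$$

A uniform $S$ contains a given $j$-set with probability at most $(\kappa/M)^j$, and at most $M/\kappa$ of the sets $I_r$ remain. Expanding the product gives

$$\mathbb E_S2^{e(S)}\le\Bigl(1+\sum_{j=2}^\kappa\binom\kappa j2^{\binom j2}\Bigl(\frac\kappa M\Bigr)^j\Bigr)^{M/\kappa}\le\exp\Bigl(\kappa\sum_{j=2}^\kappa\Bigl(\frac{\kappa^22^{j/2}}M\Bigr)^{j-1}\Bigr).$$

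Since $\kappa^22^{\kappa/2}/M\le4/\mu^4$, this is $\exp(O(\mu^{-3}))$. By (3), the process succeeds with probability at least $\exp(-O(m/\mu^4))$.

*Amplification.* Let $f$ be the largest number of rows covered by $q$ disjoint commuting sets of size at most $\kappa$. Changing one row changes $f$ by at most one. The bounded differences inequality [18] gives

$$\Pr[|f-\mathbb Ef|\ge t]\le2e^{-2t^2/m}.$$

Success implies $f=q\kappa$, so $\mathbb Ef\ge q\kappa-O(m/\mu^2)$. A second application gives $f\ge m-O(m/\mu^2)$ with probability $1-o(1)$. Make each uncovered row a singleton. ∎

### C.3 Proof of Theorem 4

*Upper bound.* Order the rows by the sets of Lemma 6. By (F1), these sets are layers and every batch is independent. Run Algorithm 1 with Lemma 5 in step 4. The count remains $(2+o(1))mn/\lambda$, which is optimal by Theorem 3(a). By (1), the depth is at most

$$(1+o(1))\frac m{2\mu}\bigl(2\log\mu+O(1)\bigr)+O\!\left(\frac m\lambda+\lambda\right)=(1+o(1))\frac{m\log\mu}\mu.$$

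Here we used $\mu=O(\lambda)$ and $m\ge\lambda^2$.

*Lower bound.* Fix $\epsilon>0$ and set

$$r=\lceil(2+\epsilon)\mu\rceil,\qquad c=\lfloor\log\mu-2\log\log\mu\rfloor,\qquad w=2^c\le\mu/\log^2\mu.$$

Let $\mathcal G$ be the set of labelled graphs of $r$ Pauli strings of weight at most $w$. Such strings occupy at most $rw$ qubits, so

$$|\mathcal G|\le(3rw+1)^{rw}=2^{o(\mu^2)}.$$

By (F2), the probability that some $r$ independent input rows have a graph in $\mathcal G$ is at most $m^r|\mathcal G|2^{-\binom r2}=o(1)$. With (F1), we conclude that with probability $1-o(1)$ no $r$ rows have such a graph.

Now take any $2c$ consecutive timeslots of any network. Conjugate the axes of their rotations to the middle of this window. All resulting strings have weight at most $w$, and their graph is that of the corresponding input rows. The window therefore contains fewer than $r$ rotations. Hence

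$$D\ge2c\left(\frac mr-1\right)=\left(\frac2{2+\epsilon}-o(1)\right)\frac{m\log\mu}\mu.$$

Since $\epsilon$ is arbitrary, this matches the upper bound.

*Polynomial time.* We use greedy colouring as in [19]. Put $g=\min(m,n)$, so $\log g=\Theta(\mu)$. Split the rows into groups of size between $g/2$ and $g$. By (F3), we may treat every group's graph as uniform, at a total error of $m2^{-n}$.

While a group has at least $g/\log^2g$ rows, scan them and keep each row that commutes with those already kept. Stop after keeping $\lfloor\frac12\log g\rfloor$ rows, and remove them as one layer. Only pairs containing a removed row are examined, so the remaining graph stays uniform.

Each scanned row is accepted with conditional probability at least $g^{-1/2}$. By the Chernoff bound, a scan fails with probability at most $e^{-g^{1/3}}$. There are at most $m=g^{O(1)}$ scans, so all succeed with probability $1-o(1)$.

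Making the leftover rows singletons gives $O(m/\mu)$ layers. Theorem 2 then yields the stated count and depth $O(m\log\mu/\mu)$. ∎
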